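# Honest Inference without Neyman Orthogonality: Sharp Rate Conditions for a Continuum of Non-Smooth Moment Conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study function-valued parameters defined by a continuum of possibly non-smooth moment conditions with high-dimensional nuisance functions. Uniform inference in such problems has relied on Neyman orthogonality, and hence on estimating an additional function, the Riesz representer. We find exactly how well this function must be estimated. We construct an estimator that obeys a functional central limit theorem, with a valid multiplier bootstrap, under one explicit rate condition, and we prove that the condition is necessary. The representer need not be estimable at all. Suppose, for example, that the moment functions are indicators, the conditional densities are Lipschitz, and the first step is $s$-sparse among $p$ terms. With nothing known about the representer, the sharp condition is $s\log p=o(n^{2/5})$.

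**Keywords:** Neyman orthogonality, Riesz representer, non-smooth moment conditions, uniform inference, approximate sparsity, quantile treatment effects.

## 1. Introduction

Many parameters in econometrics solve a moment condition involving an unknown function of many controls. Often there is a continuum of such parameters, indexed by a threshold or a quantile, and the moment function contains an indicator. Belloni, Chernozhukov, Fernández-Val and Hansen (2017), henceforth BCFH, developed honest (uniformly valid) inference for these problems. Their main general result, Theorem 5.1, is a functional central limit theorem. It requires Neyman orthogonal moments, $o(n^{-1/4})$ rates for all nuisance functions, and an entropy growth condition.

Orthogonality has a cost. One obtains it by adding a correction term whose coefficient, the Riesz representer, is a new unknown function. In non-smooth problems this function involves conditional densities, about which the researcher's model usually says nothing.

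In this paper, we determine how much must be known about the representer. The answer depends on five quantities:

- $\tau$, the $L^2$ rate of the first-step estimator;
- $\epsilon\le\tau$, the approximation error of the first-step model;
- $\kappa\le1$, the error of an available estimate of the representer, where $\kappa=1$ means that there is none;
- $\alpha\in[1,2]$, the mean-square continuity exponent used by BCFH, equal to 1 for indicators and 2 for Lipschitz moments;
- $k>1$, the smoothness of the conditional means of the moments, equal to 2 in BCFH.

Define
$$R_n=\tau^{1+\mu}+\epsilon\kappa+\tau(\kappa\wedge\tau^{\gamma}),\qquad \mu=(k-1)\wedge1,\quad \gamma=\frac{2k-2}{2k-\alpha}.\tag{1.1}$$

The *first main contribution* is an estimator whose linear expansion has remainder $O_P(R_n)+o_P(n^{-1/2})$, uniformly over the continuum. If $\sqrt nR_n\to0$, it obeys a functional central limit theorem and the multiplier bootstrap is valid, even when $\kappa=1$. If also $\kappa\to0$, however slowly, the limit is the one obtained with a known representer.

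The *second main contribution* is a matching lower bound. For every $\alpha$ and $k$, and all relative sizes of $\tau$, $\epsilon$ and $\kappa$, the condition $\sqrt nR_n\to0$ is necessary. The table compares results for $k=2$ and an exactly $s$-sparse first step. It reports the order below which $s\log(p\vee n)$ must lie.

| Result | Representer | General $\alpha$ | $\alpha=1$ |
|---|---|---|---|
| BCFH, Theorem 5.1 | estimated at rate $\tau$ | $n^{\alpha/(2+\alpha)}$ | $n^{1/3}$ |
| Cross-fitting | estimated at rate $\tau$ | $n^{1/2}$ | $n^{1/2}$ |
| Cross-fitting | not estimable | no guarantee | no guarantee |
| This paper (sharp) | not estimable | $n^{2/(6-\alpha)}$ | $n^{2/5}$ |

The second row is also a special case of our theorem.

### Links to the literature

The orthogonal correction goes back to Newey (1994). For finite-dimensional targets, cross-fitting gives the remainder $\tau^2+\tau\kappa$ (Chernozhukov et al., 2018, 2022).

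For scalar treatment effects and regression coefficients, one sufficiently sparse nuisance function is enough; see Athey, Imbens and Wager (2018), Bradic et al. (2019), Wang and Shah (2020), and Liu, Wang and Wang (2023).

The closest works are Gu, Yin, Cai and Fan (2026) and Gu (2026). They treat general learners in the partially linear model, linear functionals and average treatment effects. Gu obtains the remainder $\tau^2+\epsilon\kappa$, which is (1.1) at $\alpha=k=2$. Hu and Simchi-Levi (2026) prove its optimality in the partially linear model. We borrow two ideas from the first two papers: balance the possible first-step errors up to their squared norm, and stay close to an initial estimate. These results concern a scalar target and smooth scores. To our knowledge, the bound (1.1) for general non-smooth moments, its necessity, and the theory for a continuum of such moments are new.

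Our algorithm uses Blackwell's (1956) approachability, in the form familiar from defensive forecasting (Vovk, Takemura and Shafer, 2005) and online multicalibration (Gupta et al., 2022). Its output is multiaccurate in the sense of Hébert-Johnson et al. (2018). The weight update uses a device of Catoni (2012). The lower bound uses the $\chi^2$ mixture method, as in Cai and Guo (2017) and Balakrishnan, Kennedy and Wasserman (2023).

### Plan of the Paper

Section 2 introduces the setting and Section 3 the estimator. Section 4 gives the limit theory, and Section 5 proves necessity. Section 6 returns to program evaluation. Notation, tools and proofs are in Appendices A–E.

## 2. The Moment Condition Setting and Target Parameters

We observe $n$ i.i.d. copies of $W\sim P\in\mathcal P_n$, which includes the controls $X$. For each $u$ in a metric space $(\mathcal U,d)$, the target $\theta_u\in\mathbb R^{d_\theta}$ and the nuisance function $h_u(X)\in\mathbb R^{d_t}$ satisfy
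$$\mathrm E_P[\psi_u(W,\theta_u,h_u(X))]=0,\qquad \mathrm E_P[\rho_u(W,\theta_u,h_u(X))\mid X]=0.\tag{2.1}$$
The known functions $\psi_u$ and $\rho_u$ have fixed dimensions $d_\theta$ and $d_t$, and may depend on $n$. No orthogonality is assumed.

Write $\nu=(\theta,t)$, $\nu_u(x)=(\theta_u,h_u(x))$ and $\phi_u=(\psi_u',\rho_u')'$. A bar denotes a conditional mean, as in $\bar\phi_u(x,\nu)=\mathrm E_P[\phi_u(W,\nu)\mid X=x]$. With derivatives evaluated at $\nu_u(x)$, let
$$B_u=\partial_t\bar\psi_u,\qquad \Gamma_u=\partial_t\bar\rho_u,\qquad a^0_u=B_u\Gamma_u^{-1}.$$
The function $a_u^0$ is the Riesz representer: it makes $\psi_u-a^0_u\rho_u$ orthogonal. For any bounded family $a=(a_u(x))$, put
$$J_u(a)=\mathrm E_P[\partial_\theta\bar\psi_u-a_u\,\partial_\theta\bar\rho_u],\qquad \varphi^a_u=-J_u(a)^{-1}(\psi_u-a_u\rho_u),$$
again evaluated at $\nu_u(X)$. By (2.1), $\varphi_u^a$ has mean zero for every $a$.

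**Example 1 (Outcomes relative to a predicted benchmark).** Let $h(X)=\mathrm E_P[V|X]$ and $\theta_u=\mathrm P(Y\le h(X)+u)$. Then $\psi_u=1\{Y\le t+u\}-\theta$ and $\rho_u=t-V$. Here $\alpha=1$, and $a_u^0(x)$ is the conditional density of $Y$ at $h(x)+u$. A Lipschitz density corresponds to $k=2$.

**Example 2 (Partially linear quantile regression).** Let the conditional $u$-quantile of $Y$ be $D\theta_u+h_u(X)$. Take $\rho_u=1\{Y\le D\theta+t\}-u$ and $\psi_u=D\rho_u$. Again $\alpha=1$, and $a_u^0$ is a density-weighted regression of $D$ on $X$.

## 3. Estimation of the Target Parameters

Split the sample into parts $I_1,I_2,I_3$ of size $N=n/3$, discarding at most two observations. Let $\mathcal U_n$ be a minimal $1/n$-net of $\mathcal U$, and let $\pi u$ be a point of $\mathcal U_n$ nearest to $u$. Estimators are computed on $\mathcal U_n$ and extended by $\hat\theta_u=\hat\theta_{\pi u}$.

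### 3.1. First Step: Pilot Estimators

On $I_1$, compute pilots $\tilde\nu_u(x)=(\tilde\theta_u,\tilde h_u(x))$ and $\tilde a_u(x)$ by any method. One may take $\tilde a_u=0$. Also form a finite set $\mathcal V$ of $\mathbb R^{d_t}$-valued functions that describes the possible errors of $\tilde h_u$. Comment 4.1 gives examples.

### 3.2. Second Step: Calibration of the Correction Term

We seek $\hat a_u$ such that $B_u-\hat a_u\Gamma_u$ is nearly orthogonal to $\mathcal V$. We also need $\hat a_u$ to vary regularly with $u$, although it need not converge to anything.

Put $b=\tau^{1/(k-\alpha/2)}$ and $\sigma=b^{\alpha/2-1}\ge1$, so that
$$b^{k-1}=\sigma\tau=\tau^\gamma.\tag{3.1}$$
Let $k_0=\lceil k\rceil-1$, and let $q_1,\dots,q_{k_0}$ solve $\sum_lq_ll^j=1\{j=1\}$ for $1\le j\le k_0$. The numerical Jacobian $\Delta\phi_u(W)$, with blocks $\Delta\psi_u$ and $\Delta\rho_u$, has $m$th column
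$$b^{-1}\sum_l q_l\big\{\phi_u(W,\tilde\theta_u,\tilde h_u(X)+lb\,\mathbf e_m)-\phi_u(W,\tilde\nu_u(X))\big\}.$$

Fix a large constant $L\ge1$ and then a small constant $\eta>0$. Let $d_x(u,\bar u)=d(u,\bar u)+|\tilde\nu_u(x)-\tilde\nu_{\bar u}(x)|^\mu$. We use two compact convex sets.

- $\mathcal S(x)$ contains the families $S=(S^\psi_u,S^\rho_u)_{u\in\mathcal U_n}$ whose blocks are bounded by $L$, are $L$-Lipschitz in $d_x$, and satisfy $z'S_u^\rho z\ge|z|^2/L$ for all $z$.
- $\mathcal A(x)$ contains the families $a=(a_u)_{u\in\mathcal U_n}$ of $d_\theta\times d_t$ matrices that are bounded by $L^2$ and are $2L^4$-Lipschitz in $d_x$.

A *test* is a pair $e=(u,M)$, where $u\in\mathcal U_n$ and $M=M(x,a)$ is one of
$$\pm\sigma^{-1}\mathbf e_jv(x)',\qquad \sigma^{-2}(\tilde a_u(x)-a_u),\qquad -\tau\sigma^{-1}zz'a_u.\tag{3.2}$$
Here $j\le d_\theta$, $v\in\mathcal V$, and $z$ ranges over a minimal $1/n$-net of the unit sphere in $\mathbb R^{d_\theta}$. The three kinds of test enforce balance, closeness to the pilot, and a nonsingular Jacobian. Define
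$$G_e(W,a)=\eta\langle\Delta\psi_u-a_u\Delta\rho_u,M\rangle,\quad g_e(x,a,S)=\eta\langle S_u^\psi-a_uS_u^\rho,M\rangle,\quad Q_e(x,a)=\eta^{3/2}\sigma^2|M|^2.$$

**Algorithm 3.1 (Sequential Calibration).** If $\kappa\le\tau^\gamma$, set $\hat a=\tilde a$. Otherwise set $w_{e,0}=1$ for all $e$, and pass through the observations $W_1,\dots,W_N$ of $I_2$ as follows.

1. Let $a^{(i)}(x)$ be the minimum-norm solution of $\min_{a\in\mathcal A(x)}\max_{S\in\mathcal S(x)}\sum_ew_{e,i-1}\,g_e(x,a,S)$.
2. Set $w_{e,i}=w_{e,i-1}(1+G_e+G_e^2/2-Q_e)$, evaluated at $W_i$ and $a^{(i)}(X_i)$.

Return $\hat a=N^{-1}\sum_ia^{(i)}$.

### 3.3. Third Step: One-Step Estimator and Bootstrap

Let $\hat\varphi_u(W,\theta)=(\psi_u-\hat a_u(X)\rho_u)(W,\theta,\tilde h_u(X))$, and let $\mathbb E_N$ average over $I_3$. Let $\hat J_u$ have $j$th column $\tau^{-1}\mathbb E_N[\hat\varphi_u(W,\tilde\theta_u+\tau\mathbf e_j)-\hat\varphi_u(W,\tilde\theta_u)]$. Define
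$$\hat\theta_u=\tilde\theta_u-\hat J_u^{-1}\mathbb E_N\hat\varphi_u(W,\tilde\theta_u),\qquad Z^*(u)=-\frac1{\sqrt N}\sum_{i\in I_3}\xi_i\hat J_u^{-1}\hat\varphi_u(W_i,\tilde\theta_u),$$
where the $\xi_i$ are independent standard normal multipliers.

## 4. Theory: Honest Inference in General Moment Condition Problems

### 4.1. Regularity Conditions

The constants $c,C>0$ do not depend on $n$, $P$ or $u$. Fixed compact convex sets $\Theta$ and $T$ contain $\theta_u,\tilde\theta_u$ and $h_u(x),\tilde h_u(x)$, respectively.

**Assumption 4.1 (Moment condition problem).** *Equation (2.1) holds. For almost all $x$, and all $\nu,\bar\nu$ within distance $c$ of $\Theta\times T$:*

*(i) $|\phi_u(W,\nu)|\le F(W)$ with $\|F\|_4\le C$. Given $X=x$, the mean of $|\phi_u(W,\nu)|^2$ is at most $C$, and that of $|\phi_u(W,\nu)-\phi_u(W,\bar\nu)|^2$ is at most $C|\nu-\bar\nu|^\alpha$.*

*(ii) The derivatives of $\bar\phi_u(x,\cdot)$ up to order $k_0$ are bounded by $C$. Those of order $k_0$ are Hölder with exponent $k-k_0$ and constant $C$.*

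*(iii) For $r\le1$, $\mathcal U$ has an $r$-net of size at most $(C/r)^C$. Each of*
$$|\partial_\nu\bar\phi_u(x,\nu)-\partial_\nu\bar\phi_{\bar u}(x,\nu)|,\qquad\|\nu_u-\nu_{\bar u}\|_2^\mu,\qquad\|\phi_u(W,\nu_u(X))-\phi_{\bar u}(W,\nu_{\bar u}(X))\|_2$$
*is at most $C\,d(u,\bar u)$.*

*(iv) $z'\partial_t\bar\rho_u(x,\nu)z\ge c|z|^2$ for all $z$, and the singular values of $J_u(a^0)$ are at least $c$. In addition, one of the following holds: (a) $\rho_u$ does not involve $\theta$; (b) $\kappa\to0$; (c) $z'\partial_\nu\bar\phi_u(x,\nu)z\ge c|z|^2$ for all $z$.*

Since $d$ may be replaced by a power of itself, (iii) amounts to Hölder continuity in $u$. Example 1 falls under (iv)(a). Example 2 falls under (iv)(c) if the conditional density and $\mathrm{Var}(D|X)$ are bounded away from zero and $D$ is bounded.

**Assumption 4.2 (Estimation of nuisance functions).** *The sequences $\tau,\epsilon,\kappa$ satisfy $0\le\epsilon\le\tau\le n^{-c}$ and $0\le\kappa\le1$. The functions $\tilde a_u$ and $v\in\mathcal V$ are bounded by $C$, and $\ell:=\log(n\vee|\mathcal V|)\le Cn\tau^2$. With probability $1-o(1)$ uniformly in $P$, for all $u\in\mathcal U_n$:*

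*(i) $\|\tilde\nu_u-\nu_u\|_2\le C\tau$ and $\|\tilde a_u-a_u^0\|_2\le C\kappa$.*

*(ii) $h_u-\tilde h_u=\sum_{v\in\mathcal V}\lambda_vv+r_1+r_2$ for some scalars $\lambda_v$ and functions $r_1,r_2$ with*
$$\sum_v|\lambda_v|(\|v\|_2^2+\ell/n)\le C\tau^2,\qquad\|r_1\|_2\le C\epsilon,\qquad\|r_2\|_1\le C\tau^2.$$

**Comment 4.1 (Verifying (ii)).** The condition is vacuous when $\epsilon=\tau$. Otherwise there are two leading cases; we describe them for $d_t=1$.

*General learners.* Suppose $h_u$ is within $L^2$ distance $\epsilon$ of a known bounded class. Suppose the class has a sup-norm $1/n$-net $\mathcal H$ with $\log|\mathcal H|\lesssim n\tau^2$. Take $\mathcal V=\{h-\tilde h_u:h\in\mathcal H,u\in\mathcal U_n\}$ and a single $\lambda_v=1$.

*Lasso.* Suppose $h_u=\Lambda(f'\beta_u)+r_1$ and $\tilde h_u=\Lambda(f'\tilde\beta_u)$, where $\Lambda$ has two bounded derivatives. Put $\delta^2=\log(pn)/n$, and suppose $\|f_j\|_2\lesssim1$ and $\delta|f_j|\lesssim1$. Suppose the usual bounds $\|f'(\tilde\beta_u-\beta_u)\|_2\lesssim\sqrt s\,\delta$ and $\sum_j|\tilde\beta_{uj}-\beta_{uj}|\lesssim s\delta$ hold. A Taylor expansion gives (ii) with
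$$\mathcal V=\{\delta\,\dot\Lambda(f'\tilde\beta_u)f_j\},\qquad \lambda_v=(\beta_{uj}-\tilde\beta_{uj})/\delta,\qquad\tau=\epsilon\vee\sqrt s\,\delta.$$
Algorithm 3.1 then uses polynomially many tests and convex programs of polynomial size.

### 4.2. Results

The constants $L$ and $\eta$ are chosen as functions of $c,C,k,d_\theta,d_t$ only.

**Theorem 4.1 (Uniform Linearization).** *Under Assumptions 4.1 and 4.2, there are events $\Omega_n$, determined by $I_1\cup I_2$, with $\inf_P\mathrm P(\Omega_n)\to1$ and the following property. Conditionally on $I_1\cup I_2$, uniformly over $\Omega_n$ and $P\in\mathcal P_n$,*
$$\sup_{u\in\mathcal U}\big|\hat\theta_u-\theta_u-\mathbb E_N\varphi^{\hat a}_{\pi u}\big|=O_P(R_n)+o_P(n^{-1/2}),\qquad \sup_{u\in\mathcal U}\big|\mathbb E_N\varphi^{\hat a}_{\pi u}\big|=O_P(n^{-1/2}).$$

**Theorem 4.2 (Uniform Functional Central Limit Theorem and Multiplier Bootstrap).** *Suppose in addition that $\sqrt nR_n\to0$.*

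*(a) Let $Z_n(u)=\mathbb G_P\varphi^{\hat a}_{\pi u}$. In the same conditional and uniform sense,*
$$d_{BL}\big(\sqrt N(\hat\theta-\theta),Z_n\big)\to0,\qquad d_{BL}\big(Z^*\mid\text{data},\,Z_n\big)=o_P(1).$$
*The processes $Z_n$ are bounded in mean and asymptotically equicontinuous in $d$.*

*(b) Suppose also that $\kappa\to0$. Let $\check\theta$ average the three estimators obtained by rotating $I_1,I_2,I_3$. Let $\check Z^*$ be the sum of their bootstrap processes divided by $\sqrt3$. Then, uniformly in $P\in\mathcal P_n$,*
$$\sqrt n(\check\theta-\theta)\rightsquigarrow(\mathbb G_P\varphi_u^{a^0})_{u\in\mathcal U},$$
*and the bootstrap law of $\check Z^*$ is consistent for this limit.*

**Comment 4.2 (Relation to earlier results).** Let $k=2$. The case $\kappa=0$ gives the sample-split form of Theorems 5.1 and 5.2 of BCFH. The case $\epsilon=\tau$ gives the cross-fitting remainder $\tau^2+\tau\kappa$. The bound (1.1) is of strictly smaller order whenever $\epsilon\ll\tau$ and $\kappa\gg\tau^\gamma$.

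**Comment 4.3 (Limitations).** We ask for more than BCFH in some respects. The nuisance function must solve a conditional moment equation with a positive Jacobian, given a common $X$. Conditional moments and derivatives must be bounded, and the derivatives must be continuous in $u$ pointwise in $x$. The procedure also takes $\alpha,k,\tau,\kappa$ and the constants as inputs.

## 5. Theory: Necessity of the Rate Condition

**Theorem 5.1 (Lower Bound).** *Fix $\alpha\in[1,2]$, $k>1$ and $c_*>0$. Let $s\ge1$ and $p\ge s^{2+c_*}\vee n^{c_*}$ be integers with $\tau:=\sqrt{s\log p/n}\le n^{-c_*}$. Let $0\le\epsilon\le\tau$ and $0\le\kappa\le1$.*

*There are scalar moment problems and models $\mathcal P_n$ that satisfy Assumptions 4.1 and 4.2, with constants depending only on $\alpha,k,c_*$. In these models, $h$ is within $\epsilon$ of an $s$-sparse combination of at most $p$ orthonormal functions. Moreover:*

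*(a) For some $c'>0$, $\ \liminf_n\inf_{\hat\theta}\sup_{P\in\mathcal P_n}\mathrm P(|\hat\theta-\theta|\ge c'R_n)\ge1/2$.*

*(b) If $\sqrt nR_n\not\to0$, there is no estimator for which $\sqrt n(\hat\theta-\theta)$ is approximated in $d_{BL}$, uniformly over $\mathcal P_n$, by centered normal laws with bounded variances or by mixtures of them.*

The theorem concerns the worst case over moment problems, and its proof gives the problems explicitly. For $\alpha=1$, the term $\tau(\kappa\wedge\tau^\gamma)$ already arises in Example 1.

**Comment 5.1 (The exact price of an unknown representer).** Take $\epsilon=0$ and $\kappa=1$. Theorems 4.2 and 5.1 give the necessary and sufficient condition
$$s\log p=o\big(n^{\bar\gamma/(1+\bar\gamma)}\big),\qquad\bar\gamma=\gamma\wedge\mu.$$
With a known representer, $\bar\gamma$ is replaced by $\mu$. Ignorance of the representer therefore lowers the threshold if and only if $\alpha<2$ and $k>1+\alpha/2$. In that range the exponent is $(2k-2)/(4k-2-\alpha)$.

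**Comment 5.2 (The sign condition is needed).** Suppose the positivity of $\partial_t\bar\rho_u$ is weakened to a lower bound on its singular values. Then an error of order $\tau$ is unavoidable when $\kappa=1$, even for linear moments and $\epsilon=0$. Step 4 of Appendix D proves this.

## 6. Application: Local Treatment Effects

BCFH observe outcomes $Y_u$, a binary treatment $D$, a binary instrument $Z$, and controls $X$. Let $V$ range over $Y_u$, $1\{D=j\}Y_u$ and $1\{D=j\}$, for $j=0,1$. Put $g_V(z,x)=\mathrm E_P[V|Z=z,X=x]$ and $m(z,x)=\mathrm P(Z=z|X=x)$. The reduced-form process $\theta_u$ collects $\mathrm E_Pg_V(z,X)$ and $\mathrm E_PV$. Local average, distributional and quantile treatment effects are smooth functionals of it.

**Assumption 6.1 (Approximate sparsity).** *(i) $|Y_u|\le C$, $m\ge c$, and $\mathcal U$ has nets as in Assumption 4.1(iii). Both $\|Y_u-Y_{\bar u}\|_2$ and the change in each $g_V(z,x)$ from $u$ to $\bar u$ are at most $Cd(u,\bar u)$.*

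*(ii) Each $g_V(z,\cdot)$ is within $L^2$ distance $\epsilon_g$ of some $\Lambda(f'\beta)$ with at most $s_g$ nonzero coefficients. The same holds for $m(1,\cdot)$ with $\epsilon_m$ and $s_m$. Here $s_g,s_m\ge1$ and $\Lambda$ is an identity, logit or probit link. The $p$ entries of $f$ and $\beta$ are bounded by $n^C$.*

For $j\in\{g,m\}$, put $\tau_j=\epsilon_j\vee\sqrt{s_j\log(pn)/n}$. Relabel the two indices as 1 and 2 so that $\tau_1\le\tau_2$.

**Corollary 6.1 (Uniform Gaussianity of the Reduced Form).** *Under Assumption 6.1, suppose*
$$\tau_1^2+\epsilon_1(\tau_2\wedge1)=o(n^{-1/2}).$$
*Then Theorem 4.2(a) applies to the reduced-form process. If $\tau_2\to0$, Theorem 4.2(b) applies with the efficient influence function of Hahn (1998).*

Theorem 4.1 of BCFH requires both $\tau_g$ and $\tau_m$ to be $o(n^{-1/4})$. Here one of them may converge arbitrarily slowly or not at all, provided that $\epsilon_1$ is small enough. The corollary extends the scalar bound of Gu (2026) to the whole process. When $\tau_2\to0$, its conclusions are those to which BCFH apply their uniform delta method to obtain bands for local quantile treatment effects.

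## Appendix A. Notation

We write $|\cdot|$ and $\langle\cdot,\cdot\rangle$ for the Euclidean or Frobenius norm and inner product. We write $\mathbf e_j$ for a coordinate vector and $\|\cdot\|_q$ for the $L^q(P)$ norm. The symbol $Pf$ integrates over a new observation, holding estimated functions fixed.

The empirical process is $\mathbb G_N=\sqrt N(\mathbb E_N-P)$, and $\mathbb G_P$ is the $P$-Brownian bridge. The bounded Lipschitz distance between laws on $\ell^\infty(\mathcal U)^{d_\theta}$ is $d_{BL}$. Constants in $\lesssim$ depend only on those in the assumptions, and $n$ is taken to be large.

## Appendix B. Key Tools

### B.1. Sequential Calibration

**Lemma B.1.** *Let $\mathcal E$ be the set of tests. Suppose $0\le Q_e\le1/4$, and that $g_e$ is continuous, convex in $a$ and affine in $S$. Suppose that for almost every $x$:*

*(i) there is $S(x)\in\mathcal S(x)$ such that $\mathrm E[G_e|X=x]=g_e(x,a,S(x))$ and $\mathrm E[G_e^2|X=x]\le2Q_e(x,a)$ for all $e$ and all $a\in\mathcal A(x)$;*

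*(ii) for every $S\in\mathcal S(x)$, there is $a\in\mathcal A(x)$ with $g_e(x,a,S)=0$ for all $e$.*

*Then, with probability at least $1-2/n$, the iterates of Algorithm 3.1 satisfy*
$$\sum_{i=1}^NP\big[G_e(W,a^{(i)}(X))-9Q_e(X,a^{(i)}(X))\big]\le2\log(n|\mathcal E|)\quad\text{for all }e.$$

**Proof.** Write $H=1+G_e+G_e^2/2\ge1/2$. The update factor $H-Q_e$ is at least $1/4$, so the weights are positive.

By (ii) and the minimax theorem, the value of the program defining $a^{(i)}(x)$ is at most zero. Hence $\sum_ew_{e,i-1}g_e(x,a^{(i)}(x),S(x))\le0$. By (i), the conditional mean of $H-Q_e$ is at most $1+g_e$. Thus $\sum_ew_{e,i}$ is a positive supermartingale that starts at $|\mathcal E|$. With probability at least $1-1/n$, every $w_{e,N}$ is at most $n|\mathcal E|$.

Next, $H(1-G_e+G_e^2/2)=1+G_e^4/4\ge1$, so
$$\frac1{H-Q_e}=\frac1H+\frac{Q_e}{H(H-Q_e)}\le1-G_e+\frac{G_e^2}2+8Q_e.$$
Let $D_{e,i}$ be the $i$th summand in the lemma. Given the past, the right side above has mean at most $1-D_{e,i}\le\exp(-D_{e,i})$. Therefore $w_{e,N}^{-1}\exp(\sum_iD_{e,i})$ has mean at most one. With probability at least $1-1/n$, it is at most $n|\mathcal E|$ for every $e$. Multiply the two bounds and take logarithms. ∎

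### B.2. Gaussian Approximation

Consider $K\ge2$ functions with $L^2$ norms at most $\varsigma$ and an envelope $F$ with $\|F\|_4\lesssim1$. Lemma 8 of Chernozhukov, Chetverikov and Kato (2015) gives
$$\mathrm E\max_f|\mathbb G_Nf|\lesssim\varsigma\sqrt{\log K}+\frac{\|\max_iF(W_i)\|_2}{\sqrt N}\log K\lesssim\varsigma\sqrt{\log K}+n^{-1/4}\log K.\tag{B.1}$$
The same bound holds for $N^{-1/2}\sum_i\xi_if(W_i)$, by applying it to $\xi f$. It holds for $\mathbb G_Pf$ by the Gaussian maximal inequality.

**Lemma B.2.** *Let $(f_u)_{u\in\mathcal U_n}$ be nonrandom mean-zero functions, which may depend on $n$ and $P$, with an envelope as above. Suppose $\|f_u-f_{\bar u}\|_2\lesssim d(u,\bar u)+n^{-c'}$ for some $c'>0$. Define*
$$Y_1(u)=\mathbb G_Nf_{\pi u},\qquad Y_2(u)=N^{-1/2}\sum_i\xi_if_{\pi u}(W_i),\qquad Y_3(u)=\mathbb G_Pf_{\pi u}.$$
*Uniformly over such families:*

*(a) each $Y_m$ is bounded in mean and asymptotically equicontinuous in $d$;*

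*(b) $d_{BL}(Y_1,Y_3)\to0$ and $d_{BL}(Y_2\mid\text{data},Y_3)=o_P(1)$;*

*(c) if $\max_u\|f_u\|_2\to0$, then $\mathrm E\sup_u|Y_m(u)|\to0$.*

**Proof.** For $0\le j<\lceil\log_2n\rceil$, take $2^{-j}$-nets of $\mathcal U_n$ with log-size $\lesssim j+1$. Use $\mathcal U_n$ itself as the last net. Link each point to a nearest point of the preceding net, and let $\pi_ju$ be the ancestor of $\pi u$ at level $j$. Summing (B.1) over the links gives
$$\mathrm E\sup_u|Y_m(u)-Y_m(\pi_ju)|\lesssim2^{-j}\sqrt{j+1}+n^{-c'}\log^{3/2}n+n^{-1/4}\log^2n.$$
Apply (B.1) once more, to the points of the $j$th net and to nearby pairs of them. This proves (a) and (c).

For fixed $j$ the net has bounded size. On it, Lyapunov's theorem compares $Y_1$ with $Y_3$. Given the data, $Y_2$ is Gaussian there, and its covariance differs from that of $Y_3$ by $O_P(n^{-1/2})$. Letting $n\to\infty$ and then $j\to\infty$ proves (b). ∎

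## Appendix C. Proofs for Section 4

### C.1. Proof of Theorem 4.1

Condition on $I_1$ in the event of Assumption 4.2. All bounds are uniform in $u\in\mathcal U_n$. Steps 1–3 treat the case $\kappa>\tau^\gamma$.

**Step 1 (Numerical Jacobians).** Let $(B^b_u,\Gamma^b_u)(x)$ be the conditional mean of $\Delta\phi_u$. Its $m$th column is
$$\sum_llq_l\int_0^1\partial_{t_m}\bar\phi_u\big(x,\tilde\theta_u,\tilde h_u(x)+ylb\,\mathbf e_m\big)\,dy.$$
By Assumption 4.1(ii)–(iii), it is bounded and Lipschitz in $d_x$. By Taylor's theorem and the choice of $q_l$, it is within $O(b^{k-1})$ of $\partial_{t_m}\bar\phi_u(x,\tilde\nu_u(x))$. Hence $(B^b,\Gamma^b)(x)\in\mathcal S(x)$ when $L$ is large. With $a^b_u=B_u^b(\Gamma_u^b)^{-1}$, (3.1) gives
$$\|B_u^b-B_u\|_2+\|\Gamma_u^b-\Gamma_u\|_2+\|a_u^b-a_u^0\|_2\lesssim\tau^\gamma+\tau^\mu.\tag{C.1}$$
Assumption 4.1(i) gives $\mathrm E[|\Delta\phi_u|^2|X]\lesssim b^{\alpha-2}=\sigma^2$.

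**Step 2 (Calibration).** We verify the conditions of Lemma B.1. We have $\mathrm E[G_e^2|X]\lesssim\eta^2\sigma^2|M|^2$ and $\sigma|M|\lesssim1$. So $\mathrm E[G_e^2|X]\le2Q_e$ and $Q_e\le1/4$ when $\eta$ is small.

The quadratic part of $g_e$ in $a$ is a nonnegative multiple of $\langle a_uS^\rho_u,a_u\rangle$ or $z'a_uS_u^\rho a_u'z$. Hence $g_e$ is convex in $a$.

For $S\in\mathcal S(x)$, the operator norm of $(S_u^\rho)^{-1}$ is at most $L$. The family $a_u=S_u^\psi(S_u^\rho)^{-1}$ is therefore bounded by $L^2$ and is $(L^2+L^4)$-Lipschitz. It lies in $\mathcal A(x)$ and makes every $g_e$ vanish.

Let $\Omega_n$ be the event of Assumption 4.2 intersected with that of the lemma. Let $\bar P$ denote $P$ averaged over $a=a^{(i)}(X)$, $i\le N$. Since $\log(n|\mathcal E|)\lesssim\ell$, every test satisfies
$$\bar P\langle B_u^b-a_u\Gamma_u^b,M\rangle\le9\eta^{1/2}\sigma^2\bar P|M|^2+O(\ell/n).\tag{C.2}$$

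The first kind of test in (3.2) gives
$$|P(B^b_u-\hat a_u\Gamma_u^b)v|\lesssim\sigma(\|v\|_2^2+\ell/n),\qquad v\in\mathcal V.\tag{C.3}$$

For the second kind, put $A=a_u^b-a_u$ and $A_0=\tilde a_u-a_u^b$. Then
$$\langle B_u^b-a_u\Gamma_u^b,\tilde a_u-a_u\rangle=\langle A\Gamma_u^b,A+A_0\rangle\ge\frac{|A|^2}{2L}-\frac{L^3|A_0|^2}{2}.$$
If $18\eta^{1/2}\le1/(4L)$, then (C.2) yields $\bar P|A|^2\lesssim\|A_0\|_2^2+\sigma^2\ell/n$. Here $\sigma^2\ell/n\lesssim\tau^{2\gamma}$. By Jensen's inequality and (C.1),
$$\|\hat a_u-a_u^b\|_2+\|\hat a_u-a_u^0\|_2\lesssim\kappa+\tau^\mu.\tag{C.4}$$

The third kind gives, for $z$ in the net,
$$\bar P\,z'(B_u^b-a_u\Gamma_u^b)a_u'z\ge-O(\sigma\tau)=-o(1).\tag{C.5}$$

Finally, $\hat a(x)\in\mathcal A(x)$ by convexity. Taking $L^2$ norms in the Lipschitz constraint gives
$$\|\hat a_u-\hat a_{\bar u}\|_2\lesssim d(u,\bar u)+\tau^{\gamma\wedge\mu}.\tag{C.6}$$

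**Step 3 (Bias).** We claim that
$$|P(B_u-\hat a_u\Gamma_u)(h_u-\tilde h_u)|\lesssim R_n.\tag{C.7}$$
By (C.1), replacing $(B_u,\Gamma_u)$ with $(B_u^b,\Gamma_u^b)$ costs $O(\tau^{1+\gamma}+\tau^{1+\mu})$. Now insert the decomposition in Assumption 4.2(ii).

- By (C.3), the sum over $v$ contributes $O(\sigma\tau^2)=O(\tau^{1+\gamma})$.
- By (C.4), $r_1$ contributes $O(\epsilon\kappa+\epsilon\tau^\mu)$.
- By boundedness, $r_2$ contributes $O(\tau^2)$.

Since $\kappa>\tau^\gamma$, each term is $O(R_n)$.

**Step 4 (The case $\kappa\le\tau^\gamma$, and the Jacobian).** If $\kappa\le\tau^\gamma$, let $\Omega_n$ be the event of Assumption 4.2. Then $\|\hat a_u-a_u^0\|_2\lesssim\kappa$, so the left side of (C.7) is $O(\tau\kappa)=O(R_n)$. Also (C.6) holds, because $\|a_u^0-a_{\bar u}^0\|_2\lesssim d(u,\bar u)$.

We next show that $J_u(\hat a)^{-1}$ is bounded. Under (iv)(a), $J_u(\hat a)=J_u(a^0)$. Under (iv)(b), or when $\kappa\le\tau^\gamma$, the difference between these matrices is $O(\kappa+\tau^\mu)=o(1)$. Under (iv)(c), apply that condition to the vector $(z',-z'a_u)'$ with $|z|=1$. This gives
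$$z'(\partial_\theta\bar\psi_u-a_u\partial_\theta\bar\rho_u)z\ge c+z'(B_u-a_u\Gamma_u)a_u'z.$$
Apply $\bar P$, and use (C.1) and (C.5). We obtain $z'J_u(\hat a)z\ge c-o(1)$ on the net, and hence on the sphere.

By Assumption 4.1 and (C.6), $|J_u(\hat a)-J_{\bar u}(\hat a)|\lesssim d(u,\bar u)+\tau^{\gamma\wedge\mu}$. The same bound holds for $\|\varphi_u^{\hat a}-\varphi_{\bar u}^{\hat a}\|_2$; here we use $\mathrm E[|\rho_u|^2|X]\le C$. Thus Lemma B.2 applies to $\varphi^{\hat a}$, which proves the second claim of the theorem.

**Step 5 (Linearization).** Condition also on $I_2$. Write $J_u=J_u(\hat a)$ and $f_u=-J_u\varphi_u^{\hat a}$. Taylor's theorem, (2.1) and (C.7) give
$$P\hat\varphi_u(W,\tilde\theta_u)=J_u(\tilde\theta_u-\theta_u)+O(R_n).$$
For $\theta=\tilde\theta_u$ and $\theta=\tilde\theta_u+\tau\mathbf e_j$, Assumption 4.1(i) gives $\|\hat\varphi_u(W,\theta)-f_u\|_2\lesssim\tau^{\alpha/2}$. There are polynomially many such functions, so (B.1) yields
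$$\max_{u,\theta}|\mathbb G_N(\hat\varphi_u(W,\theta)-f_u)|=o_P(1).\tag{C.8}$$
The mean of $\hat J_u$ is $J_u+O(\tau^\mu)$. Therefore $\max_u|\hat J_u-J_u|=O(\tau^\mu)+o_P(1/(\tau\sqrt n))$, which is $o_P(1)$ because $n\tau^2\gtrsim\log n$. It follows that
$$\hat\theta_u-\theta_u=-\hat J_u^{-1}\big\{\mathbb E_Nf_u+(J_u-\hat J_u)(\tilde\theta_u-\theta_u)+O(R_n)+o_P(n^{-1/2})\big\}.$$
The second term in braces is $O(\tau^{1+\mu})+o_P(n^{-1/2})$. Replacing $\hat J_u^{-1}\mathbb E_Nf_u$ with $J_u^{-1}\mathbb E_Nf_u$ costs $o_P(n^{-1/2})$. Finally, $|\theta_u-\theta_{\pi u}|\lesssim1/n$. ∎

### C.2. Proof of Theorem 4.2

(a) The claims for $\hat\theta$ and $Z_n$ follow from Theorem 4.1 and Lemma B.2. The multiplier version of (C.8) and the consistency of $\hat J_u$ give
$$\sup_u\Big|Z^*(u)-N^{-1/2}\sum_i\xi_i\varphi_{\pi u}^{\hat a}(W_i)\Big|=o_P(1).$$
By Markov's inequality, this also holds conditionally on the data, in probability. Lemma B.2(b) finishes the proof.

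(b) By Steps 2 and 4, $\|\varphi_u^{\hat a}-\varphi_u^{a^0}\|_2\lesssim\kappa+\tau^\mu\to0$. Lemma B.2(c) then lets us replace $\hat a$ with $a^0$ in both expansions, for each rotation. Averaging gives the full-sample empirical and multiplier processes of $\varphi_{\pi u}^{a^0}$, to which Lemma B.2(b) applies. Since $\|\varphi_u^{a^0}-\varphi_{\bar u}^{a^0}\|_2\lesssim d(u,\bar u)$, Dudley's inequality lets us replace $\pi u$ with $u$ in the Gaussian process. ∎

## Appendix D. Proofs for Section 5

Notation introduced here is local to this appendix.

**Step 1 (Mixtures).** Let $W=(Y,V,X)$ with $X=(H,\varepsilon_1,\varepsilon_2,\dots)$. Under $P_0$ all components are independent. The variable $Y$ is uniform on $[-1,1]$, $H$ is uniform on $\{1,\dots,s\}$, and $V$ and the $\varepsilon_l$ are random signs.

For a map $\lambda:\{1,\dots,s\}\to\{1,\dots,M\}$, put $v_\lambda(X)=\varepsilon_{\lambda(H)}$ and
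$$dP_\lambda/dP_0=1+v_\lambda(X)\,\Xi,\qquad\Xi=\delta V+\zeta(Y),$$
where $\mathrm E_0\zeta=0$ and $|\Xi|\le1$. The law of $X$ does not change, and $\mathrm E_\lambda[V|X]=\delta v_\lambda$.

Let $\bar P^n$ be the uniform mixture of the $P_\lambda^n$. The inner product of $v_\lambda$ and $v_{\bar\lambda}$ is the fraction of points where $\lambda$ and $\bar\lambda$ agree. Hence
$$1+\chi^2(\bar P^n,P_0^n)\le\mathrm E\exp\{n\|\Xi\|_2^2\,\mathrm{Bin}(s,1/M)/s\}\le\exp\{sM^{-1}e^{n\|\Xi\|_2^2/s}\}.$$
The right side tends to one in two regimes.

- **(S)** $M=\lfloor p/s\rfloor$, and $\|\Xi\|_2^2\le c_0\tau^2$ for a small $c_0$ depending on $c_*$. The exponent is then at most $2s^2p^{c_0-1}\to0$. Each $v_\lambda$ is $s$-sparse in the orthonormal dictionary $\sqrt s\,1\{H=j\}\varepsilon_l$, $j\le s$, $l\le M$.
- **(U)** $M\ge sne^n$, with no further restriction on $\Xi$.

**Step 2 (Three problems).** Let $\mathcal P_n=\{P_0\}\cup\{P_\lambda\}$ and $\rho=t-V$, so that $h=\delta v_\lambda$ under $P_\lambda$. Take $\Theta=[-1,1]$, $T=[-1/4,1/4]$ and $\tilde\theta=\tilde h=0$.

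In regime (S), we take $\delta=c_1\tau$ and $\mathcal V=\{\delta v_\lambda\}$, with $c_1$ small. In regime (U), we take $\delta=c_1\epsilon$ and $r_1=h$. Assumption 4.2(ii) holds in both regimes. We choose $\psi$ according to the largest term of $R_n$, breaking ties in the order below. In each case $\theta(P_0)=0$.

*Case 1: $\tau^{1+\mu}$ is largest.* Use (S) with $\zeta=0$.

If $k\ge2$, take $\psi=2tV-t^2-\theta$. Then $\theta(P_\lambda)=\delta^2$.

If $k<2$, take $\psi=\delta^k\{1-\cos(\pi t/\delta)\}-\theta$. Its derivative in $t$ is uniformly Hölder with exponent $k-1$, and $\theta(P_\lambda)=2\delta^k$.

In both problems $a^0=0$ under every law, so $\tilde a=0$ is admissible.

*Case 2: $\epsilon\kappa$ is largest.* Use (U) with $\psi=tY-\theta$ and $\zeta(y)=c_1\kappa y$. Then $a^0=c_1\kappa v_\lambda/3$, so $\tilde a=0$ is admissible. Also $\theta(P_\lambda)=c_1^2\epsilon\kappa/3$.

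Assumption 4.1 is immediate in these two cases.

*Case 3: $\tau\omega$ is largest, where $\omega=\kappa\wedge\tau^\gamma$.* Then $\omega>\tau^\mu$, so $\gamma<\mu$. This forces $\alpha<2$ and $k>1+\alpha/2$. Put $b=\omega^{1/(k-1)}\in[\tau,1]$ and $\upsilon=(\alpha-1)/2\in[0,1/2)$. Take
$$\psi=\chi(t-Y)-\theta,\qquad\chi(y)=\mathrm{sign}(y)|y|^\upsilon.$$
By scaling, $\int\{\chi(t-y)-\chi(\bar t-y)\}^2dy=C_\alpha|t-\bar t|^\alpha$, and $C_\alpha<\infty$ because $\upsilon<1/2$. The conditional density of $Y$ is at most one, so Assumption 4.1(i) holds.

Choose a smooth even function $\Upsilon$, supported on $[-1,1]$, with integral zero. Let it be positive on $[0,1/2)$ and negative on $(1/2,1)$. The convolution $K=\Upsilon*\chi$ is odd. Each of its derivatives is bounded, because $\int\Upsilon^{(j)}=0$ and $|\chi(r-y)-\chi(r)|\le2$ for $|y|\le1$.

We also have $K'(0)>0$. Indeed, it equals $2\Upsilon(0)$ if $\upsilon=0$, and otherwise it equals
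$$2\upsilon\int_0^1\Upsilon(y)\,(y^{\upsilon-1}-2^{1-\upsilon})\,dy.$$

Set $\zeta(y)=c_1b^{k-1-\upsilon}\Upsilon(y/b)$. Then $|\zeta|\lesssim c_1$ and
$$\|\zeta\|_2\lesssim c_1b^{k-\alpha/2}=c_1\omega^{1/\gamma}\le c_1\tau,$$
so regime (S) applies. Under $P_\lambda$,
$$\bar\psi(x,\theta,t)=\chi_0(t)+\tfrac12c_1v_\lambda(x)\,b^kK(t/b)-\theta,\qquad\chi_0(t)=\frac{(1+t)^{1+\upsilon}-(1-t)^{1+\upsilon}}{2(1+\upsilon)}.$$
The function $\chi_0$ is odd and smooth on $[-1/2,1/2]$. The function $b^kK(t/b)$ is uniformly Hölder of order $k$. So Assumption 4.1(ii) holds. Moreover, $|a^0-1|\lesssim\tau+b^{k-1}\lesssim\kappa$, so $\tilde a=1$ is admissible.

Since $v_\lambda$ is a symmetric sign and $\delta/b\le c_1$,
$$\theta(P_\lambda)=\tfrac12c_1b^kK(\delta/b)\gtrsim b^{k-1}\delta=c_1\omega\tau.$$

**Step 3 (Conclusion).** In each case, $\theta(P_\lambda)$ equals a common value $\Delta$ with $R_n\lesssim\Delta\lesssim\tau$. In particular, $\tilde\theta=0$ is admissible. The total variation distance between $\bar P^n$ and $P_0^n$ tends to zero. Considering the event $\{\hat\theta\ge\Delta/2\}$ proves (a).

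For (b), pass to a subsequence with $\sqrt n\Delta\ge c_2>0$, and let $q(y)=(y\wedge1)\vee(-1)$. If such an estimator existed, then $\mathrm E_0\,q(\sqrt n\hat\theta)\to0$. Uniformly in $\lambda$, we would also have
$$\mathrm E_\lambda\,q(\sqrt n\hat\theta)\ge\mathrm E_\lambda\,q\big(\sqrt n(\hat\theta-\Delta)+c_2\big)\ge c_3-o(1)$$
for some $c_3>0$. This contradicts the convergence in total variation.

**Step 4 (Proof of Comment 5.2).** Take $\psi=t-\theta$ and $\rho=Vt-Y$. Use regime (U) with $\delta=1/4$ and $\zeta(y)=3\vartheta y/4$, where $\vartheta\in\{0,\tau\}$. Then $\Gamma=v_\lambda/4$ and $h=\theta=\vartheta$. Assumption 4.2 holds with zero pilots, $\mathcal V=\{\tau\}$, $\epsilon=0$ and $\kappa=1$. Both mixtures approach $P_0^n$ in total variation, so $\theta=0$ cannot be distinguished from $\theta=\tau$. ∎

## Appendix E. Proof for Section 6

Sparse functions in Assumption 6.1(ii) have sup-norm $1/n$-nets of log-size $\lesssim s_j\log(pn)$. Clip their elements to $[-C,C]$ for $g_V$, and to $[c,1-c]$ for $m$. Fit each function by least squares over its net, using half of $I_1$. By Bernstein's inequality and a union bound, the $L^2$ errors are $O(\tau_j\wedge1)$ simultaneously over $\mathcal U_n$, with probability $1-o(1)$.

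Put $A=1\{Z=z\}$. If index 1 is $g$, use
$$h=g_V(z,\cdot),\qquad\psi=t-\theta,\qquad\rho=A(t-V),\qquad a^0=1/m(z,\cdot).$$
If index 1 is $m$, use
$$h=1/m(z,\cdot),\qquad\psi=AVt-\theta,\qquad\rho=At-1,\qquad a^0=g_V(z,\cdot).$$
Stack these over $V$ and $z$, and append $\psi=V-\theta$ for $\mathrm E_PV$. The Jacobian $\Gamma$ is diagonal with entries $m(z,\cdot)\ge c$. Assumption 4.1 holds with $\alpha=k=2$ and (iv)(a).

Take $\tilde\theta_u$ to be the plug-in estimator on the other half of $I_1$. Its error is $O(\tau_1)$ by Hoeffding's inequality. The first construction in Comment 4.1, applied to each coordinate, verifies Assumption 4.2 with $\tau=\tau_1$, $\epsilon=\epsilon_1$ and $\kappa=\tau_2\wedge1$. Hence $R_n\lesssim\tau_1^2+\epsilon_1(\tau_2\wedge1)$.

In both formulations, $\varphi^{a^0}=g_V+A(V-g_V)/m-\theta$, which is the efficient influence function. ∎
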